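\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,esint}
\usepackage[left=1.2in,right=1.2in,bottom=1.5in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pO}{\partial\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Periodic homogenization of Stokes systems\\ in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

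\begin{abstract}
We study Stokes systems with symmetric, H\"older continuous, rapidly oscillating periodic coefficients, including linear incompressible elasticity, in an arbitrary bounded Lipschitz domain in $\R^d$, $d\ge3$. We solve the $L^2$ Dirichlet, regularity and traction problems, with nontangential maximal function estimates that are uniform in the period. The key is a Rellich estimate for the pressure, which appears to be new even for constant anisotropic coefficients. In three dimensions we deduce a uniform Miranda--Agmon maximum principle, pointwise bounds for the Green's functions $(G_\e,\Pi_\e)$, and asymptotic expansions of $G_\e$, $\nabla_xG_\e$ and $\Pi_\e$.
\end{abstract}

\maketitle
\pagestyle{plain}
\tableofcontents

\section{Introduction and Main Results}

Our aim is to carry the uniform theory of Stokes systems with oscillating coefficients from smooth domains to Lipschitz domains. Let $\Omega\subset\R^d$, $d\ge3$, be a bounded Lipschitz domain with outward unit normal $n$. For $\e>0$ we consider
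\begin{equation}\label{eq.stokes}
\cL_\e(u_\e)+\nabla p_\e=0,\qquad \dv(u_\e)=0\qquad\text{in }\Omega,
\end{equation}
where $\cL_\e=-\dv(A(x/\e)\nabla)$ and $A(y)=(a_{ij}^{k\beta}(y))$ is a real linear map on $\R^{d\times d}$. Let $\sP$ be either the identity on $\R^{d\times d}$ or the symmetrization $\xi\mapsto\frac12(\xi+\xi^t)$. The following hypotheses are in force throughout.
\begin{itemize}
\item Symmetry and ellipticity: for some $\mu\in(0,1]$,
\begin{equation}\label{cond.ell}
A(y)=A(y)^*,\qquad \mu|\sP\xi|^2\le A(y)\xi\cdot\xi\le\mu^{-1}|\sP\xi|^2 .
\end{equation}
\item Periodicity: $A(y+z)=A(y)$ for $z\in\mathbb Z^d$.
\item H\"older continuity: $A\in C^{0,\lambda}(\R^d)$, where without loss of generality $0<\lambda\le\frac12$.
\end{itemize}
The first choice of $\sP$ gives the strongly elliptic systems of \cite{GS,GZ}. The second describes an incompressible elastic composite, or a fluid of heterogeneous anisotropic viscosity. In both cases $A=\sP A\sP$. The stress is
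\[
T_\e(u,p)=A(x/\e)\nabla u-pI,
\]
and $T_\e(u,p)n$ is the traction. We write $\fR$ for the space of affine fields $\rho$ with $\sP\nabla\rho=0$, that is, constants or rigid motions. With $\delta(x)=\dist(x,\pO)$ and a fixed large aperture $\kappa$, the nontangential maximal function is
\[
(F)^*(z)=\sup\{|F(x)|:x\in\Omega,\ |x-z|<\kappa\delta(x)\},\qquad z\in\pO .
\]

In smooth domains the theory is well developed. Following Avellaneda and Lin \cite{AL87}, Gu and Shen \cite{GS} proved uniform interior estimates, and Gu and Xu \cite{GX} proved boundary estimates. Gu and Zhuge \cite{GZ} obtained the Miranda--Agmon principle and pointwise bounds for the Green's functions in $C^{1,\eta}$ domains. In smoother domains they found expansions parallel to those of \cite{KLS}.

In a Lipschitz domain the gradient may be unbounded, and the basic estimates are those for nontangential maximal functions. For the classical Stokes system these are due to Fabes, Kenig and Verchota \cite{FKV} and Dahlberg, Kenig and Verchota \cite{DKV}; see also Mitrea and Wright \cite{MW}. Shen \cite{S95} deduced the maximum principle in $\R^3$. For periodic elliptic systems without pressure, uniform estimates were proved by Kenig and Shen \cite{KS}. Geng, Shen and Song \cite{GSS} treated the traction problem of compressible elasticity, and Shen and Zhuge \cite{SZ} recently treated scalar equations with measurable coefficients at large scales.

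The corresponding problem for \eqref{eq.stokes} appears to have remained open. Xu \cite[Section 1]{Xu} points out the lack of these estimates, and layer potentials are among the directions proposed in \cite{GZ}. One obstacle is present before any oscillation is introduced. The classical arguments control the pressure on the boundary by using that it is harmonic. The homogenized tensor is in general anisotropic, and then the pressure is not harmonic. For such tensors we know of the variational theory \cite{KMW}, but of no proof of nontangential estimates in Lipschitz domains.

Our first theorem settles the problem for $L^2$ data.

\begin{theorem}\label{thm.main}
Let $\Omega\subset\R^d$, $d\ge3$, be a bounded Lipschitz domain and let $\e>0$.
\begin{enumerate}
\item[(i)] \emph{Regularity problem.} Let $f\in H^1(\pO;\R^d)$ and $\int_{\pO}f\cdot n=0$. The weak solution of \eqref{eq.stokes} with $u_\e=f$ on $\pO$ and $\int_\Omega p_\e=0$ satisfies
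\[
\norm{(\nabla u_\e)^*}_{L^2(\pO)}+\norm{(p_\e)^*}_{L^2(\pO)}\le C\norm{f}_{H^1(\pO)} .
\]
\item[(ii)] \emph{Traction problem.} Let $g\in L^2(\pO;\R^d)$ be orthogonal to $\fR$. The weak solution with $T_\e(u_\e,p_\e)n=g$ and $u_\e\perp\fR$ in $L^2(\Omega)$ satisfies
\[
\norm{(\nabla u_\e)^*}_{L^2(\pO)}+\norm{(p_\e)^*}_{L^2(\pO)}\le C\norm{g}_{L^2(\pO)} .
\]
\item[(iii)] \emph{Dirichlet problem.} Let $f\in L^2(\pO;\R^d)$ and $\int_{\pO}f\cdot n=0$. There is a solution of \eqref{eq.stokes} with $(u_\e)^*\in L^2(\pO)$ and $u_\e\to f$ nontangentially a.e. It is unique up to a constant in $p_\e$, and
\[
\norm{(u_\e)^*}_{L^2(\pO)}\le C\norm{f}_{L^2(\pO)} .
\]
\end{enumerate}
The constant $C$ depends only on $d$, $A$ and the Lipschitz character of $\Omega$.
\end{theorem}

In three dimensions Theorem \ref{thm.main} has pointwise consequences. Below, $\widehat A$ is the homogenized tensor, $(\chi,\pi)$ are the correctors, and the subscript $0$ refers to the homogenized system.

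\begin{theorem}\label{thm.max}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain.
\begin{enumerate}
\item[(i)] For $2\le q\le\infty$, the solution in Theorem \ref{thm.main} (iii) satisfies $\norm{(u_\e)^*}_{L^q(\pO)}\le C\norm f_{L^q(\pO)}$. In particular,
\[
\norm{u_\e}_{L^\infty(\Omega)}\le C\norm f_{L^\infty(\pO)} .
\]
\item[(ii)] If $u_\e$ and $u_0$ are weak solutions with the same Dirichlet data and $u_0\in C^{0,\beta}(\overline\Omega)$, $0<\beta<1$, then $\norm{u_\e-u_0}_{L^\infty(\Omega)}\le C\e^\beta[u_0]_{C^{0,\beta}(\Omega)}$.
\end{enumerate}
The constants do not depend on $\e$.
\end{theorem}

The Green's functions $(G_\e(\cdot,y),\Pi_\e(\cdot,y))$ solve $\cL_\e G_\e+\nabla\Pi_\e=\delta_yI$ and $\dv G_\e=0$ in $\Omega$, with $G_\e=0$ on $\pO$. The additive constant in $\Pi_\e$ is fixed in Section \ref{sec.green}.

\begin{theorem}\label{thm.green}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain. There are $\alpha\in(0,\frac12]$ and $C$, independent of $\e$, with the following properties. For $x\ne y$ in $\Omega$, put $r=|x-y|$ and $\theta_x=\min\{1,\delta(x)/r\}$, and define $\theta_y$ likewise.
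\begin{enumerate}
\item[(i)] We have
\begin{equation}\label{est.G}
|G_\e(x,y)|\le\frac{C\theta_x^\alpha\theta_y^\alpha}{r},\qquad
|\nabla_xG_\e(x,y)|+|\Pi_\e(x,y)|\le\frac{C\theta_x^{\alpha-1}\theta_y^\alpha}{r^2}.
\end{equation}
\item[(ii)] We have
\begin{equation}\label{est.G0}
|G_\e(x,y)-G_0(x,y)|\le\frac{C\e^\alpha}{r^{1+\alpha}},
\end{equation}
and, for a vector $b=b(\e,y)$ independent of $x$,
\begin{equation}\label{est.G1}
\begin{aligned}
&\big|\nabla_xG_\e(x,y)-(I+\nabla\chi(x/\e))\nabla_xG_0(x,y)\big|\\
&\qquad+\big|\Pi_\e(x,y)-\Pi_0(x,y)-\pi(x/\e)\nabla_xG_0(x,y)-b\big|\le\frac{C\e^\alpha}{\theta_x\,r^{2+\alpha}} .
\end{aligned}
\end{equation}
\end{enumerate}
\end{theorem}

Theorem \ref{thm.green} is the counterpart for Lipschitz domains of \cite[Theorems 1.2 and 4.1]{GZ}, under the additional hypothesis of symmetry. We do not determine the best $\alpha$, and we do not treat $d=2$, or exponents $q\neq2$ when $d\ge4$.

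Let us explain the proof. For a constant tensor, the Rellich identity above a Lipschitz graph gives
\[
\norm{\nabla u}^2\le C\norm{\nabla_{\tan}u}\big(\norm{\nabla u}+\norm{p}\big)
\]
in $L^2$ of the boundary, and the difficulty is to estimate $\norm p$. We integrate the solutions $(\partial_ku,\partial_kp)$ vertically and obtain new solutions $(v_k,q_k)$. For this family the equation becomes an algebraic relation, expressing each $q_k$ through the gradients $\nabla v_j$. The Rellich identities for the $v_k$ therefore close when they are summed, and $q_d=p$. The same family handles the traction problem. Vertical primitives were used by Pipher and Verchota \cite{PV} for higher order equations, and our argument is inspired by theirs. For elasticity we also use the classical relation between second derivatives and derivatives of the strain; compare \cite{GSS}.

Below the scale $\e$ we perturb the single layer potential from constant coefficients, starting from the fundamental solution of \cite{GZ}. The kernel comparisons follow the pattern of \cite{AL91,KS}. Above the scale $\e$ we use an energy error of order $\e^{1/2}$. This is how large-scale Rellich estimates are derived in \cite{S17}; see \cite{Xu} for Stokes systems. We observe that this error bound controls the whole large-scale part of the maximal functions, pressure included. The passage from the regularity problem to the maximum principle in $\R^3$ is in the spirit of \cite{DK,S95}, with hole filling in place of estimates for $q>2$.

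Section 2 collects preliminaries. Section 3 treats constant coefficients, and Section 4 compares fundamental solutions. Theorem \ref{thm.main} is proved in Section 5. Part (i) of Theorems \ref{thm.max} and \ref{thm.green} is proved in Section 6, and part (ii) of both in Section 7.

\section{Preliminaries}

There are $M,r_0>0$ such that, for each $z\in\pO$ and in suitable orthogonal coordinates centered at $z$, the domain $\Omega$ coincides with $\{x_d>\psi(x')\}$ in the cylinder $\{|x'|<3r_0,\ |x_d|<30(M+1)r_0\}$. Here $\psi(0)=0$ and $|\nabla\psi|\le M$. By the Lipschitz character we mean $(M,r_0,\diam\Omega)$. For $r\le3r_0$ let
\[
D_r=\{|x'|<r,\ \psi(x')<x_d<10(M+1)r\},\qquad \Delta_r=\{|x'|<r,\ x_d=\psi(x')\}.
\]
The domain $r^{-1}D_r$ has connected boundary, and its Lipschitz character is controlled by $M$ and $d$. We write $\Omega_t=\{x\in\Omega:\delta(x)<t\}$ and $F^\e(x)=F(x/\e)$. For a pair $(u,p)$ we put
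\[
U=|\nabla u|+|p|.
\]
All constants are unchanged if $A$ is replaced by a translate.

Different apertures give equivalent $L^2$ norms of $(F)^*$. For $z\in\pO$, the measure $|x-z|^{-1}dx$ is a Carleson measure. Thus we have the standard bounds
\begin{equation}\label{est.layer}
\frac1t\int_{\Omega_t}|F|^2+\int_\Omega\frac{|F(x)|^2}{|x-z|}\,dx\le C\norm{(F)^*}^2_{L^2(\pO)} .
\end{equation}
If a matrix field $T$ is square integrable and divergence free near $\pO$, testing with $(1-\delta/t)_+\zeta$ gives
\begin{equation}\label{eq.traction}
\langle Tn,\zeta\rangle=-\lim_{t\to0}\frac1t\int_{\Omega_t}(T\nabla\delta)\cdot\zeta\qquad\text{for Lipschitz }\zeta .
\end{equation}
This proves the first of the following inequalities. The second follows by taking weak limits on parallel graphs.
\begin{equation}\label{est.trace}
\norm{Tn}_{L^2(\pO)}\le C\norm{(T)^*}_{L^2(\pO)},\qquad \norm{\nabla_{\tan}v}_{L^2(\pO)}\le C\norm{(\nabla v)^*}_{L^2(\pO)} .
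\end{equation}

The next lemma is the usual consequence of Korn's inequality and the solvability of the divergence equation; see \cite{Galdi} and \cite[Theorem 2.1]{GS}.

\begin{lemma}\label{lem.energy}
The weak solutions in Theorem \ref{thm.main} (i) and (ii) exist and are unique. Their norms in $H^1(\Omega)\times L^2(\Omega)$ are at most $C\norm f_{H^{1/2}(\pO)}$ and $C\norm g_{L^2(\pO)}$, respectively. Moreover, let $(w,\varpi)\in H^1(\Omega)\times L^2(\Omega)$ and $\dv w=h$.
\begin{enumerate}
\item[(a)] If $w\in H^1_0(\Omega)$ and $\dv T_\e(w,\varpi)=F+\dv H$, then
\[
\norm{\nabla w}_2+\Big\|\varpi-\fint_\Omega\varpi\Big\|_2\le C\big(\norm F_{2d/(d+2)}+\norm H_2+\norm h_2\big).
\]
\item[(b)] If $\int_\Omega (T_\e(w,\varpi)-H)\cdot\nabla\zeta=0$ for all $\zeta\in H^1(\Omega)$, then for some $\rho\in\fR$,
\[
\norm{\nabla(w-\rho)}_2+\norm\varpi_2\le C(\norm H_2+\norm h_2).
\]
\end{enumerate}
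\end{lemma}

When $\sP$ is the symmetrization, we may replace $A$ by
\begin{equation}\label{eq.null}
\widetilde A\xi=A\xi+\tfrac\mu2\big((\operatorname{tr}\xi)I-\xi^t\big).
\end{equation}
This changes the traction but not the differential operator, and $\widetilde A\xi\cdot\xi\ge\frac\mu2|\xi|^2$. So the following results hold for both choices of $\sP$.

\begin{theorem}[{\cite{GS}, \cite[Theorems 3.1 and 4.3]{GZ}}]\label{thm.quoted}
Let $\e>0$.
\begin{enumerate}
\item[(a)] If $\dv T_\e(u,p)=\dv H$ and $\dv u=h$ in a ball $B_{4r}$, then
\[
\sup_{B_r}|\nabla u|+\osc_{B_r}p\le C\Big\{\frac1r\Big(\fint_{B_{4r}}|u|^2\Big)^{1/2}+\sup_{B_{4r}}|h|+r^\lambda[(H,h)]_{C^{0,\lambda}(B_{4r})}\Big\}.
\]
\item[(b)] There is a fundamental solution $(\Gamma_\e,Q_\e)$ in $\R^d$ such that, with $K_\e=(\nabla_x\Gamma_\e,Q_\e)$,
\[
|\Gamma_\e(x,y)|\le C|x-y|^{2-d},\qquad |K_\e(x,y)|\le C|x-y|^{1-d}.
\]
\end{enumerate}
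\end{theorem}

In (b) we have normalized $Q_\e(\cdot,y)$ to vanish at infinity. By (a) and Poincar\'e's inequality, solutions of \eqref{eq.stokes} satisfy
\begin{equation}\label{est.int}
U(x)\le C\Big(\fint_{B(x,r)}U^2\Big)^{1/2},\qquad 0<r\le\delta(x).
\end{equation}
We shall often pair two singular solutions in Green's formula. In every instance, each of them is $C^1$, with continuous pressure, near the singular point of the other. This justifies the integration by parts.

For a matrix $\xi$, the correctors $(\chi\xi,\pi\xi)$ are periodic with mean zero and solve
\[
\dv\big(A(\xi+\nabla\chi\,\xi)-(\pi\xi)I\big)=0,\qquad\dv(\chi\xi)=0 .
\]
By Schauder theory $\chi\in C^{1,\lambda}$ and $\pi\in C^{0,\lambda}$. The mean of $A(\xi+\nabla\chi\,\xi)$ is $\widehat A\xi$. The form $\widehat A\xi\cdot\xi$ is the minimum of the mean of $A(\xi+\nabla v)\cdot(\xi+\nabla v)$ over periodic solenoidal $v$, and $\widehat A$ satisfies \eqref{cond.ell}. We write $B(y)$ for the bounded linear map
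\[
B(y)(\xi,p)=\big(\xi+\nabla\chi(y)\xi,\ p+\pi(y)\xi\big).
\]

\begin{lemma}\label{lem.twoscale}
Let $S$ be a nonempty closed set and $\ell=\dist(\cdot,S)$. We work either in $\R^d$, or in $\Omega$ with $\pO\subset S$. Suppose that $\dv u_\e=\dv u_0=0$, that $\dv T_\e(u_\e,p_\e)=\dv T_0(u_0,p_0)$, and that this distribution vanishes off $S$. Let $\eta=0$ on $\{\ell\le\e\}$ and $\eta=1$ on $\{\ell\ge2\e\}$, with $|\nabla^k\eta|\le C_k\e^{-k}$. Put
\begin{gather*}
\Xi=\eta\nabla u_0,\qquad w=u_\e-u_0-\e\chi^\e\Xi,\qquad \varpi=p_\e-p_0-\pi^\e\Xi,\\
\omega(x)=\min\{1,\e/\ell(x)\},\qquad m(x)=\fint_{B(x,\ell(x)/2)}|\nabla u_0| .
\end{gather*}
Then $\dv T_\e(w,\varpi)=\dv H$ and $\dv w=h$, where, with $B_x=B(x,\ell(x)/4)$,
\begin{equation}\label{est.H}
\sup_{B_x}(|H|+|h|)\le C\omega(x)m(x),\qquad \ell(x)^\lambda[(H,h)]_{C^{0,\lambda}(B_x)}\le C\omega(x)^{1/2}m(x).
\end{equation}
Also
\begin{equation}\label{est.expand}
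\big|(\nabla u_\e,p_\e)-B^\e(\nabla u_0,p_0)-(\nabla w,\varpi)\big|\le C\omega m .
\end{equation}
If $S=\pO$ and the two pairs are weak solutions with the same traction, the identity in Lemma \ref{lem.energy} (b) holds.
\end{lemma}

\begin{proof}
The periodic field $A(\xi+\nabla\chi\,\xi)-(\pi\xi)I-\widehat A\xi$ is divergence free, H\"older continuous and of mean zero. Hence its $i$th column equals $\partial_k\Phi_{ki}\xi$, with periodic $\Phi_{ki}=-\Phi_{ik}\in C^{1,\lambda}$. A direct computation gives
\[
T_\e(w,\varpi)=T_\e(u_\e,p_\e)-T_0(u_0,p_0)+H-Z,\qquad h=-\e\chi^\e\cdot\nabla\Xi,
\]
where $Z_i=\partial_k(\e\Phi_{ki}^\e\Xi)$ and
\[
H_i=\big((\widehat A-A^\e)(\nabla u_0-\Xi)-\e A^\e(\chi^\e\nabla\Xi)\big)_i+\e\Phi^\e_{ki}\partial_k\Xi .
\]
By skew symmetry $\dv Z=0$. If $\Xi$ has compact support in $\Omega$, then $Z$ is orthogonal to all gradients of $H^1(\Omega)$ fields.

Interior estimates for constant coefficients give $|\nabla^{k+1}u_0|\le C_k\ell(x)^{-k}m(x)$ on $B_x$. Therefore $|\nabla u_0-\Xi|+\e|\nabla\Xi|\le C\omega m$ there, which proves \eqref{est.expand} and the first part of \eqref{est.H}. The periodic factors have H\"older seminorms at most $C\e^{-\lambda}$. So the second part of \eqref{est.H} holds with $\omega^{1-\lambda}\le\omega^{1/2}$.
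\end{proof}

Finally we recall the theorem of Coifman, McIntosh and Meyer \cite{CMM}. The version for variable kernels follows by expansion in spherical harmonics; see \cite[Section 1]{MT} and \cite{KS}.

\begin{theorem}\label{thm.cmm}
Let $\Sigma$ be a Lipschitz graph or the boundary of a bounded Lipschitz domain. Let $k(y,z)$ be measurable in $y$, and odd and homogeneous of degree $1-d$ in $z$. Assume $\norm{k(y,\cdot)}_{C^J(S^{d-1})}\le N$, where $J=J(d)$ is large. For every $t\ge0$, the nontangential maximal function of
\[
\int_{\Sigma\cap\{|x-y|>t\}}k(y,x-y)\varphi(y)\,d\sigma(y),
\]
taken on either side of $\Sigma$, has $L^2$ norm at most $CN\norm\varphi_{L^2(\Sigma)}$. If $t=0$ and $k$ is independent of $y$, nontangential limits exist a.e.
\end{theorem}

\section{Rellich Estimates for Constant Coefficients}

In this section $a$ is a constant tensor satisfying \eqref{cond.ell}, and $T_a(u,p)=a\nabla u-pI$. These tensors form a compact convex set that contains $\sP$ and is invariant under orthogonal changes of coordinates. By Fourier transform, the fundamental solution $(\Gamma_a,Q_a)$ is smooth in $a$ and in $x\ne0$. The kernel $K_a=(\nabla\Gamma_a,Q_a)$ is odd and homogeneous of degree $1-d$.

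The following lemma is the heart of the paper.

\begin{lemma}\label{lem.rellich}
Let $\Sigma=\{x_d=\psi(x')\}$ with $|\nabla\psi|\le M$. Let $(u,p)$ be a smooth solution of $\dv T_a(u,p)=0$, $\dv u=0$ in a neighborhood of $\{x_d\ge\psi(x')\}$. Assume that on this set, for all $j\ge0$,
\[
|\nabla^ju|\le C_j(1+|x|)^{2-d-j},\qquad|\nabla^jp|\le C_j(1+|x|)^{1-d-j}.
\]
Then, with $C$ depending only on $d$, $\mu$ and $M$,
\[
\norm U_{L^2(\Sigma)}\le C\norm{\nabla_{\tan}u}_{L^2(\Sigma)},\qquad \norm U_{L^2(\Sigma)}\le C\norm{T_a(u,p)n}_{L^2(\Sigma)} .
\]
\end{lemma}

\begin{proof}
All norms and integrals below are over $\Sigma$ with respect to $dx'$. Put $\nu=(-\nabla\psi,1)$ and $T=T_a(u,p)$.

Step 1: Rellich identities. Let $(v,q)$ be any solution with the stated decay. Since $a$ is symmetric and $\dv v=0$,
\[
\partial_d(a\nabla v\cdot\nabla v)=2\dv\big(T_a(v,q)^t\partial_dv\big).
\]
Integration above $\Sigma$ gives
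\begin{equation}\label{eq.R1}
\int a\nabla v\cdot\nabla v=2\int T_a(v,q)\nu\cdot\partial_dv .
\end{equation}
As $T_a(v,q)\cdot\nabla v=a\nabla v\cdot\nabla v$, it follows that
\begin{equation}\label{eq.R2}
\int a\nabla v\cdot\nabla v=2\int T_a(v,q)\cdot(\nabla v-\partial_dv\otimes\nu),
\end{equation}
and $|\nabla v-\partial_dv\otimes\nu|\le C|\nabla_{\tan}v|$.

Step 2: Vertical primitives. For $1\le k\le d$ define
\[
(v_k,q_k)(x)=-\int_0^\infty(\partial_ku,\partial_kp)(x+se_d)\,ds .
\]
Above $\Sigma$ we have $1+|x+se_d|\ge c(1+|x|+s)$. Since $d\ge3$, the integrals converge, and $(v_k,q_k)$ is a solution with the same decay as $(u,p)$. Moreover,
\[
\partial_dv_k=\partial_ku,\qquad\partial_jv_k=\partial_kv_j,\qquad (v_d,q_d)=(u,p).
\]
Integrating the equation $\partial_kp=a_{ij}^{k\beta}\partial_i\partial_ju^\beta$ vertically, we find
\[
q_k=a_{ij}^{k\beta}\partial_iv_j^\beta .
\]
Thus, if $V=(\nabla v_1,\dots,\nabla v_d)$, we have the pointwise bound
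\begin{equation}\label{est.V}
U+\sum_k|T_a(v_k,q_k)|\le C|V| .
\end{equation}

Step 3: The first inequality. By \eqref{eq.null} we may assume that $a$ is positive on all matrices. Apply \eqref{eq.R1} to each $v_k$ and sum. By \eqref{est.V} we get $\norm V^2\le C\norm V\norm{\nabla u}$. Hence $\norm U\le C\norm{\nabla u}$. Now \eqref{eq.R2} for $u$ gives
\[
\norm U^2\le C\norm{\nabla u}^2\le C\norm U\norm{\nabla_{\tan}u}.
\]

Step 4: The second inequality. Here we keep the original tensor $a$. Using $\partial_dv_k=\partial_ku$, $\dv v_k=0$ and $\dv T=0$, we have, for each fixed $k$,
\[
\partial_d(a\nabla v_k\cdot\nabla v_k)=2\,\partial_kT\cdot\nabla v_k=2\,\partial_k(T\cdot\nabla v_k)-2\dv(T^t\partial_kv_k).
\]
Integration above $\Sigma$ yields $\sum_k\norm{\sP\nabla v_k}^2\le C\norm T\norm V$. Let $e_{ij}(v)=\frac12(\partial_iv^j+\partial_jv^i)$. The relations $\partial_jv_k=\partial_kv_j$ imply
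\[
\partial_jv_k^i=e_{ij}(v_k)+e_{ik}(v_j)-e_{jk}(v_i).
\]
So $|V|\le C\sum_k|\sP\nabla v_k|$ for either choice of $\sP$. Consequently $\norm U\le C\norm V\le C\norm T$.

Next, $p|\nu|^2=(a\nabla u)\nu\cdot\nu-T\nu\cdot\nu$, so that $|T|\le C(|\sP\nabla u|+|T\nu|)$. By \eqref{eq.R1} for $u$,
\[
\norm U^2\le C\norm{\sP\nabla u}^2+C\norm{T\nu}^2\le C\norm{T\nu}\norm U+C\norm{T\nu}^2 .
\]
This proves the second inequality.
\end{proof}

For a density $\varphi$ on a surface $\Sigma$, define the single layer potential
\[
(\cS_a\varphi,\cQ_a\varphi)(x)=\int_\Sigma(\Gamma_a,Q_a)(x-y)\varphi(y)\,d\sigma(y).
\]
It satisfies $-\dv T_a=\varphi\,d\sigma$ in $\R^d$. Thus $\varphi$ is the jump of the traction across $\Sigma$, while the traces of $\cS_a\varphi$ from the two sides agree.

\begin{corollary}\label{cor.graph}
Let $\Sigma$ be a Lipschitz graph and let $\varphi\in L^2(\Sigma)$ have compact support. Then, with the traction taken from either side,
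\[
\norm\varphi_{L^2(\Sigma)}\le C\norm{\nabla_{\tan}\cS_a\varphi}_{L^2(\Sigma)}\le C\norm{T_a(\cS_a\varphi,\cQ_a\varphi)n}_{L^2(\Sigma)} .
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem.rellich} above $\Sigma+se_d$ and below $\Sigma-se_d$. Let $s\to0$, using Theorem \ref{thm.cmm} and dominated convergence. The first inequality of the lemma bounds both one-sided tractions by the common tangential gradient, and hence bounds their jump. The second inequality of the lemma gives the rest.
\end{proof}

Now let $D$ be a bounded Lipschitz domain with connected boundary, and fix $z\in D$. Let $\mathsf R$ be the orthogonal projection of $L^2(\partial D)$ onto $\fR$. With $(u,p)=(\cS_a\varphi,\cQ_a\varphi)$ and boundary values taken from inside $D$, define
\begin{equation}\label{def.RT}
\cR_a\varphi=u+\Big(\fint_Dp\Big)(x-z),\qquad \cT_a\varphi=T_a(u,p)n+\mathsf Ru\qquad\text{on }\partial D .
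\end{equation}

\begin{theorem}\label{thm.invert}
The operators $\cR_a:L^2(\partial D)\to H^1(\partial D)$ and $\cT_a:L^2(\partial D)\to L^2(\partial D)$ are isomorphisms. Their norms and those of their inverses depend only on $d$, $\mu$ and the Lipschitz character of $D$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm.cmm} and \eqref{est.trace}, both operators are bounded and depend continuously on $a$. Put $T=T_a(u,p)$ and $E=\norm{\nabla u}_{L^2(\R^d)}+\norm p_{L^2(\R^d)}$. Unmarked norms are in $L^2(\partial D)$.

Step 1: We claim that
\begin{equation}\label{est.phi}
\norm\varphi\le C\min\{\norm{\nabla_{\tan}u},\norm{Tn}\}+CE .
\end{equation}
Let $\eta$ be a cutoff supported in a ball in which $\partial D$ coincides with a Lipschitz graph $\Sigma$. The pair
\[
(w,q)=(\eta u,\eta p)-(\cS_a(\eta\varphi),\cQ_a(\eta\varphi))
\]
has finite energy and satisfies
\[
\dv T_a(w,q)=T\nabla\eta+\dv(a(u\otimes\nabla\eta)),\qquad\dv w=u\cdot\nabla\eta\qquad\text{in }\R^d.
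\]
The right sides have compact support. By Sobolev's inequality they are bounded by $CE$ in $L^2$ and $H^1$, respectively. The Fourier transform gives $\norm{(\nabla w,q)}_{H^1(\R^d)}\le CE$, and so $\norm{(\nabla w,q)}_{L^2(\Sigma)}\le CE$. Also $\norm u\le CE$. Corollary \ref{cor.graph} now bounds $\norm{\eta\varphi}$ by the right side of \eqref{est.phi}. A partition of unity proves the claim.

Step 2: We have $\int_{\R^d}a\nabla u\cdot\nabla u=\int_{\partial D}\varphi\cdot u$. In $D$ and in the connected exterior domain, $\nabla p=\dv(a\nabla u)$. Solving the divergence equation in each of them \cite[Chapter III]{Galdi}, we bound $\norm{p-\fint_Dp}_{L^2(D)}$ and $\norm p_{L^2(\R^d\setminus D)}$ by $C\norm{\nabla u}_{L^2(\R^d)}$. With Korn's inequality in $\R^d$, this gives
\begin{equation}\label{est.E}
E\le C(\norm\varphi\,\norm u)^{1/2}+C\Big|\fint_Dp\Big| .
\end{equation}
Since $\int_{\partial D}u\cdot n=0$, the flux of $\cR_a\varphi$ is $d\int_Dp$. Therefore
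\[
\norm u_{H^1(\partial D)}+\Big|\fint_Dp\Big|\le C\norm{\cR_a\varphi}_{H^1(\partial D)}.
\]
Since $Tn\perp\fR$, we have $\norm{Tn}+\norm{\mathsf Ru}\le C\norm{\cT_a\varphi}$. By Lemma \ref{lem.energy} in $D$, it follows that
\[
\norm u+\Big|\fint_Dp\Big|\le C\norm{\cT_a\varphi}.
\]
Inserting these bounds into \eqref{est.phi} and \eqref{est.E}, and absorbing, we obtain
\[
\norm\varphi\le C\norm{\cR_a\varphi}_{H^1(\partial D)},\qquad\norm\varphi\le C\norm{\cT_a\varphi}.
\]

Step 3: The tensor $a=\sP$ gives the classical Stokes system. For it, $\varphi\mapsto u|_{\partial D}$ and $\varphi\mapsto Tn$ are Fredholm operators of index zero between the stated spaces, for both choices of $\sP$ \cite{FKV,DKV,MW}. The operators $\cR_\sP$ and $\cT_\sP$ are injective finite rank perturbations of these, so they are invertible. The method of continuity along the segment from $\sP$ to $a$ completes the proof.
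\end{proof}

\section{Estimates of Fundamental Solutions}

We compare $K_\e$ with a frozen kernel at short distances and with the homogenized kernel at long distances. The second comparison is a weak form of \cite[Theorem 7.2]{GZ}. We include it because the same argument proves both.

\begin{lemma}\label{lem.kernel}
Let $r=|x-y|>0$, and let $a$ be $A(y/\e)$ or $A(x/\e)$. Then
\begin{align}
r^{-1}|\Gamma_\e(x,y)-\Gamma_a(x-y)|+|K_\e(x,y)-K_a(x-y)|&\le C(r/\e)^\lambda r^{1-d},\label{est.small}\\
|K_\e(x,y)-B(x/\e)K_{\widehat A}(x-y)|&\le C(\e/r)^{1/2}r^{1-d}.\label{est.large}
\end{align}
\end{lemma}

\begin{proof}
We may take $y=0$. Consider a pair $(w,\varpi)$, regular off the origin, with $|x|^{-1}|w|+|\nabla w|+|\varpi|=O(|x|^{1-d})$. Suppose that $\dv T_\e(w,\varpi)=\dv H$ and $\dv w=h$ in $\R^d$, where
\[
|H(x)|+|h(x)|+|x|^\lambda[(H,h)]_{C^{0,\lambda}(B(x,|x|/4))}\le N|x|^{-\beta},\qquad1<\beta<d .
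\]
We claim that
\begin{equation}\label{est.claim}
|x|^{-1}|w(x)|+|\nabla w(x)|+|\varpi(x)|\le CN|x|^{-\beta}.
\end{equation}
Indeed, pairing with $(\Gamma_\e,Q_\e)(\cdot,x)$ gives
\[
|w(x)|\le CN\int_{\R^d}|x-z|^{1-d}|z|^{-\beta}\,dz\le CN|x|^{1-\beta}.
\]
Theorem \ref{thm.quoted} (a) then bounds $|\nabla w|$ and the oscillation of $\varpi$ on $B(x,|x|/16)$ by $CN|x|^{-\beta}$. Summing the oscillations along the ray from $x$ to infinity, where $\varpi$ vanishes, proves \eqref{est.claim}.

For \eqref{est.small} with $a=A(0)$, take $(w,\varpi)=(\Gamma_\e(\cdot,0)-\Gamma_a,\ Q_\e(\cdot,0)-Q_a)$. Then $H=(a-A^\e)\nabla\Gamma_a$ and $h=0$, so the claim applies with $N=C\e^{-\lambda}$ and $\beta=d-1-\lambda$. The other choice of $a$ follows from the smooth dependence of $(\Gamma_a,Q_a)$ on $a$.

For \eqref{est.large}, use Lemma \ref{lem.twoscale} with $S=\{0\}$. Here $m\le C|x|^{1-d}$, so the claim applies with $N=C\e^{1/2}$ and $\beta=d-\frac12$. Conclude by \eqref{est.expand}.
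\end{proof}

\begin{corollary}\label{cor.potential}
For $h\in L^2(\pO)$ with values in the appropriate space, let
\[
\mathcal K_\e h(x)=\int_{\pO}K_\e(y,x)^th(y)\,d\sigma(y).
\]
Then $\norm{(\mathcal K_\e h)^*}_{L^2(\pO)}\le C\norm h_{L^2(\pO)}$ for all $\e>0$.
\end{corollary}

\begin{proof}
Replace $K_\e(y,x)$ by $K_{A(y/\e)}(y-x)$ when $|x-y|\le\e$, and by $B(y/\e)K_{\widehat A}(y-x)$ when $|x-y|>\e$. Theorem \ref{thm.cmm} applies to both pieces. By Lemma \ref{lem.kernel}, the error kernel is at most $Cr^{1-d}\min\{r/\e,\e/r\}^\lambda$, with $r=|x-y|$. If $|x-z|<\kappa\delta(x)$, then $|y-z|\le C|x-y|$ for all $y\in\pO$. A dyadic decomposition bounds the error by the Hardy--Littlewood maximal function of $h$ at $z$.
\end{proof}

\begin{corollary}\label{cor.small}
Let $D$ be a bounded Lipschitz domain with connected boundary. Parts (i) and (ii) of Theorem \ref{thm.main} hold in $D$ for $\e\ge\e_0$. The constants $\e_0$ and $C$ depend only on $d$, $A$ and the Lipschitz character of $D$.
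\end{corollary}

\begin{proof}
Define $\cS_\e$, $\cQ_\e$, $\cR_\e$ and $\cT_\e$ as in Section 3, with the kernels $(\Gamma_\e,Q_\e)(x,y)$ and the stress $T_\e$. Let $a=A(z/\e)$, with $z$ as in \eqref{def.RT}, so that $|A^\e-a|\le C\e^{-\lambda}$ on $\overline D$. By \eqref{est.small},
\[
K_\e(x,y)-K_a(x-y)=(K_{A(y/\e)}-K_a)(x-y)+O\big(\e^{-\lambda}|x-y|^{1-d+\lambda}\big).
\]
Theorem \ref{thm.cmm} and the Hardy--Littlewood theorem give
\[
\norm{(\nabla\cS_\e\varphi-\nabla\cS_a\varphi)^*}_{L^2(\partial D)}+\norm{(\cQ_\e\varphi-\cQ_a\varphi)^*}_{L^2(\partial D)}\le C\e^{-\lambda}\norm\varphi_{L^2(\partial D)}.
\]
By \eqref{est.small} the same bound holds for $\norm{\cS_\e\varphi-\cS_a\varphi}_{L^2(\partial D)}$. In particular $(\cS_\e\varphi,\cQ_\e\varphi)\in H^1(D)\times L^2(D)$ is a weak solution. The difference of the two stresses is divergence free in $D$. Hence \eqref{est.layer} and \eqref{est.trace} yield
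\[
\norm{\cR_\e-\cR_a}+\norm{\cT_\e-\cT_a}\le C\e^{-\lambda}.
\]
By Theorem \ref{thm.invert}, $\cR_\e$ and $\cT_\e$ have uniformly bounded inverses for large $\e$.

If $f$ has zero flux and $\varphi=\cR_\e^{-1}f$, taking fluxes gives $\int_D\cQ_\e\varphi=0$, and so $\cS_\e\varphi=f$. If $g\perp\fR$ and $\varphi=\cT_\e^{-1}g$, then $\mathsf R\cS_\e\varphi=0$, and so the traction is $g$. By uniqueness these potentials are the weak solutions in (i) and (ii), in the second case up to an element of $\fR$ of size at most $C\norm\varphi_{L^2}$. The estimates follow.
\end{proof}

\section{Uniform Nontangential Estimates}

\subsection{A Local Estimate}

\begin{lemma}\label{lem.local}
Let $0<r\le r_0$, and let $(u,p)\in H^1(D_{3r})\times L^2(D_{3r})$ solve \eqref{eq.stokes} in $D_{3r}$. Let $k$ be either $\nabla_{\tan}u$ or $T_\e(u,p)n$, and assume $k\in L^2(\Delta_{3r})$. If $\e/r\ge\e_0(d,A,M)$, then for some $s\in(2r,3r)$,
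\begin{equation}\label{est.local}
\int_{\partial D_s}|(U)^*|^2\le\frac Cr\int_{D_{3r}}U^2+C\int_{\Delta_{3r}}|k|^2 ,
\end{equation}
where the maximal function is taken in $D_s$. Once Theorem \ref{thm.main} (i) and (ii) are proved, the restriction on $\e/r$ may be dropped.
\end{lemma}

\begin{proof}
By rescaling, which replaces $\e$ by $\e/r$, we may take $r=1$. For almost every $s\in(2,3)$ the following holds. In the first case, the trace of $u$ belongs to $H^1(\partial D_s)$. In the second, the weak traction on $\partial D_s$ equals $k$ on $\Delta_s$ and the pointwise traction on the rest. By the coarea formula we can choose such an $s$ with
\[
\int_{\partial D_s\setminus\Delta_s}U^2\le C\int_{D_3}U^2 .
\]
Apply Corollary \ref{cor.small}, or Theorem \ref{thm.main}, in $D_s$. In the first case we subtract from $u$ its mean on $\partial D_s$, use Poincar\'e's inequality on $\partial D_s$, and subtract from $p$ its mean on $D_s$. In the second case we subtract from $u$ its projection onto $\fR$. These normalizations change $U$ by at most $C\norm U_{L^2(D_3)}$.
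\end{proof}

\subsection{Proof of Theorem \ref{thm.main} (i) and (ii)}

Let $\Lambda$ denote $\norm f_{H^1(\pO)}$ or $\norm g_{L^2(\pO)}$, and let $U=|\nabla u_\e|+|p_\e|$. Put $r=c\min\{\e,r_0\}$, with $c\le1$ so small that $\e/r\ge\e_0$.

Step 1: It suffices to find nonnegative functions $Y$ and $W$ such that
\begin{equation}\label{est.YW}
U\le Y+W,\qquad\norm{(Y)^*}_{L^2(\pO)}\le C\Lambda,\qquad\int_\Omega W^2\le Cr\Lambda^2 .
\end{equation}
To see this, split the supremum defining $(U)^*(z)$ according to whether $|x-z|<r/4$ or not.

For the first part, cover $\pO$ by sets $\Delta_r$ for which the corresponding $D_{3r}$ have bounded overlap. If $z\in\Delta_r$ and $|x-z|<r/4$, then $\dist(x,\partial D_s)=\delta(x)$ for $s\in(2r,3r)$. By Lemma \ref{lem.local}, \eqref{est.layer} and \eqref{est.YW}, the square of the $L^2$ norm of the first part is at most
\[
\frac Cr\int_{\Omega_{Cr}}(Y^2+W^2)+C\Lambda^2\le C\Lambda^2 .
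\]

In the second part $\delta(x)\ge cr$. By \eqref{est.int} on $B(x,\delta(x)/2)$,
\[
U(x)^2\le C\,(Y)^{**}(z)^2+C\int_{\{y\in\Omega:\ |y-z|<\kappa'\delta(y),\ \delta(y)>cr/2\}}\frac{W(y)^2}{\delta(y)^d}\,dy ,
\]
where $(Y)^{**}$ is taken with a larger aperture $\kappa'$. For fixed $y$, the set of admissible $z$ has surface measure at most $C\delta(y)^{d-1}$. So the integral of the right side over $z\in\pO$ is at most
\[
C\Lambda^2+\frac Cr\int_\Omega W^2\le C\Lambda^2 .
\]

Step 2: If $\e\ge r_0$, take $Y=0$ and $W=U$. Then \eqref{est.YW} is the energy estimate. This proves (i) and (ii) for $\e\ge r_0$. In particular it proves them for every constant tensor, and hence for $\widehat A$.

Step 3: Let $\e<r_0$, and let $(u_0,p_0)$ solve the homogenized problem with the same data. By Step 2, $U_0=|\nabla u_0|+|p_0|$ satisfies $\norm{(U_0)^*}_{L^2(\pO)}\le C\Lambda$. Apply Lemma \ref{lem.twoscale} with $S=\pO$. By a change of aperture, $\norm{(m)^*}_{L^2(\pO)}\le C\Lambda$. Summing \eqref{est.layer} over dyadic $t\ge\e$, we get
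\[
\int_\Omega(\omega m)^2\le C\Lambda^2\sum_{t}t\,(\e/t)^2\le C\e\Lambda^2 .
\]
In case (i) we have $w\in H^1_0(\Omega)$ and use Lemma \ref{lem.energy} (a). In case (ii) we use Lemma \ref{lem.energy} (b). In both cases
\[
\norm{\nabla w-\xi_0}_{L^2(\Omega)}+\norm{\varpi-c_0}_{L^2(\Omega)}\le C\e^{1/2}\Lambda
\]
for a constant matrix $\xi_0$ and a constant $c_0$. The energy estimates for $u_\e$ and $u_0$ show that $|\xi_0|+|c_0|\le C\Lambda$. In view of \eqref{est.expand}, we obtain \eqref{est.YW} with
\[
Y=CU_0+C\Lambda,\qquad W=|\nabla w-\xi_0|+|\varpi-c_0|+C\omega m .
\]
This completes the proof of (i) and (ii). \qed

\subsection{Proof of Theorem \ref{thm.main} (iii)}

Assume first that $f\in H^1(\pO)$. Let $(u_\e,p_\e)$ be the weak solution and $g=T_\e(u_\e,p_\e)n$. Given $\zeta\in H^1(\pO)$ with zero flux, let $(v,q)$ be the weak solution with Dirichlet data $\zeta$. By the symmetry of $A$, part (i) and \eqref{est.trace},
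\[
\Big|\int_{\pO}g\cdot\zeta\Big|=\Big|\int_{\pO}T_\e(v,q)n\cdot f\Big|\le C\norm f_{L^2(\pO)}\norm\zeta_{H^1(\pO)} .
\]
By the Riesz representation theorem there are $h_0,h_1$, of $L^2$ norm at most $C\norm f_{L^2(\pO)}$, such that for all these $\zeta$,
\[
\int_{\pO}g\cdot\zeta=\int_{\pO}\big(h_0\cdot\zeta+h_1\cdot\nabla_{\tan}\zeta\big).
\]
For $x\in\Omega$, the columns of $\Gamma_\e(\cdot,x)$ are $C^1$ near $\pO$ and have zero flux. Hence Green's formula gives
\begin{align*}
u_\e(x)&=\int_{\pO}\Gamma_\e(y,x)^tg(y)\,d\sigma(y)-\int_{\pO}\big[T_\e(\Gamma_\e,Q_\e)(y,x)\,n(y)\big]^tf(y)\,d\sigma(y)\\
&=\int_{\pO}\Gamma_\e(y,x)^th_0(y)\,d\sigma(y)+\mathcal K_\e h_2(x),
\end{align*}
where $|h_2|\le C(|h_1|+|f|)$. The first term in the last line has a weakly singular kernel, and is controlled by the Hardy--Littlewood maximal function of $h_0$. By Corollary \ref{cor.potential},
\begin{equation}\label{est.D2}
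\norm{(u_\e)^*}_{L^2(\pO)}\le C\norm f_{L^2(\pO)} .
\end{equation}
Since $(\nabla u_\e)^*$ is finite a.e., $u_\e$ converges nontangentially to its trace $f$.

For $f\in L^2(\pO)$, approximate by $H^1$ data with zero flux. By \eqref{est.D2} and Theorem \ref{thm.quoted} (a), the velocities converge locally uniformly, and so do the pressures after normalization at one point. The limit is a solution satisfying \eqref{est.D2}, and it converges nontangentially to $f$.

For uniqueness, suppose $(u)^*\in L^2(\pO)$ and $u\to0$ nontangentially a.e. Take the standard approximating domains $\Omega_j\Subset\Omega$ of \cite{V}. Their Lipschitz characters are uniformly bounded, and $\norm u_{L^2(\partial\Omega_j)}\to0$ by dominated convergence. Applying \eqref{est.D2} and \eqref{est.layer} in $\Omega_j$, we get $\norm u_{L^2(\Omega_j)}\le C\norm u_{L^2(\partial\Omega_j)}$. Thus $u=0$. \qed

\section{Estimates of Green's Functions}\label{sec.green}

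From now on $d=3$, and Lemma \ref{lem.local} is available at all scales. The results of this section apply to the homogenized system as well. We take the same exponent $\alpha$ for both.

\begin{lemma}\label{lem.decay}
There is $\alpha\in(0,\frac12]$ with the following property. If $(u,p)$ is a weak solution of \eqref{eq.stokes} in $D_R$, $R\le r_0$, and $u=0$ on $\Delta_R$, then
\[
\int_{D_r}U^2\le C\Big(\frac rR\Big)^{1+2\alpha}\int_{D_R}U^2\qquad\text{for }0<r<R .
\]
\end{lemma}

\begin{proof}
Let $\rho_j=3^{-j}R$, $E_j=\rho_j^{-1}\int_{D_{\rho_j}}U^2$ and $S_k=\sum_{j\ge k}E_j$. For $k\ge1$, apply Lemma \ref{lem.local} with $r=\rho_k$, and the Carleson estimate \eqref{est.layer} in $D_s$. This gives
\[
S_k\le C\int_{D_{\rho_k}}\frac{U^2}{|x|}\,dx\le CE_{k-1}.
\]
Thus all $S_k$ are finite, $S_1\le CE_0$, and $S_k\le C(S_{k-1}-S_k)$. Hence $S_k\le\frac C{C+1}S_{k-1}$, and $E_k$ decays geometrically.
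\end{proof}

\begin{lemma}\label{lem.point}
Let $x\in\Omega$ and $0<R\le\diam\Omega$. Let $(u,p)$ be a weak solution of \eqref{eq.stokes} in $\Omega\cap B(x,R)$, with $u=0$ on $\pO\cap B(x,R)$. Put $\theta=\min\{1,\delta(x)/R\}$ and $\mathcal E=\norm u_{L^6}+\norm U_{L^2}$, the norms being taken over $\Omega\cap B(x,R)$. Then
\[
|u(x)|\le CR^{-1/2}\theta^\alpha\mathcal E,\qquad U(x)\le CR^{-3/2}\theta^{\alpha-1}\mathcal E .
\]
\end{lemma}

\begin{proof}
If $\delta(x)\ge cR$, this follows from \eqref{est.int}. Otherwise apply Lemma \ref{lem.decay} at a nearest boundary point, between the scales $C\delta(x)$ and $c'R$. Together with \eqref{est.int}, it gives
\[
U(x)\le C\delta(x)^{-3/2}\theta^{1/2+\alpha}\mathcal E=CR^{-3/2}\theta^{\alpha-1}\mathcal E .
\]
The same bound, with the corresponding value of $\theta$, holds along the vertical segment from $x$ to $\pO$. Integrating it gives the bound for $u(x)$.
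\end{proof}

To construct $(G_\e,\Pi_\e)(\cdot,y)$, subtract from $(\Gamma_\e,Q_\e)(\cdot,y)$ the weak solution of \eqref{eq.stokes} with the same boundary values. Put
\[
\ell_y(x)=\min\{\delta(x),|x-y|\},\qquad U_\e(x,y)=|\nabla_xG_\e(x,y)|+|\Pi_\e(x,y)| .
\]
For each $y$ choose $x_y\in\Omega$ with $\ell_y(x_y)\ge2c_1$, where $c_1>0$ depends only on $\Omega$. We normalize $\Pi_\e(\cdot,y)$ to have mean zero on $B(x_y,c_1)$.

\begin{proof}[Proof of Theorem \ref{thm.green} (i)]
We first show that, for $0<R\le\diam\Omega$,
\begin{equation}\label{est.outside}
\norm{G_\e(\cdot,y)}_{L^6(\Omega\setminus B(y,R))}+\norm{U_\e(\cdot,y)}_{L^2(\Omega\setminus B(y,R))}\le CR^{-1/2}\min\{1,\delta(y)/R\}^\alpha .
\end{equation}
It suffices to consider $R\le c_1$. Let $F$, $H$ and $h$ be supported in $\Omega\setminus B(y,R)$, with $\int h=0$. Let $w\in H^1_0(\Omega)$ solve $\dv T_\e(w,\varpi)=F+\dv H$ and $\dv w=h$, with $\int_\Omega\varpi=0$. Green's formula expresses $w(y)$ as the pairing of $(F,H,h)$ with $(G_\e,\nabla G_\e,\Pi_\e)(\cdot,y)$, up to signs. By Lemmas \ref{lem.point} and \ref{lem.energy},
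\[
|w(y)|\le CR^{-1/2}\min\{1,\delta(y)/R\}^\alpha\big(\norm F_{6/5}+\norm H_2+\norm h_2\big).
\]
By duality we obtain \eqref{est.outside}, with $\Pi_\e$ replaced by its deviation from its mean on $\Omega\setminus B(y,R)$. This set contains $B(x_y,c_1)$, so our normalization gives the same bound for the mean.

Now apply Lemma \ref{lem.point} to $(G_\e,\Pi_\e)(\cdot,y)$ in $\Omega\cap B(x,|x-y|/2)$. With \eqref{est.outside}, this proves \eqref{est.G}.
\end{proof}

The next estimate does not follow from the pointwise bounds, and it is the one needed for the maximum principle.

\begin{lemma}\label{lem.L1}
For all $y\in\Omega$ and $t>0$,
\[
\int_{\Omega\cap\{\ell_y<t\}}U_\e(x,y)\,dx\le Ct .
\]
\end{lemma}

\begin{proof}
For dyadic $R$, let $\mathcal A_R=\{x\in\Omega:R\le|x-y|<2R\}$. By \eqref{est.outside} and the Cauchy--Schwarz inequality, $\int_{\mathcal A_R}U_\e\le CR$. So the annuli with $R\le C_0t$ contribute at most $CC_0t$.

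Let $R>C_0t$, with $C_0$ large. Then $\mathcal A_R\cap\{\ell_y<t\}=\mathcal A_R\cap\Omega_t$, and this set is empty unless $\delta(y)\le3R$. It is covered by a bounded number of domains $D_{cR}$ for which $D_{3cR}$ lies outside $B(y,R/2)$. By Lemma \ref{lem.local}, \eqref{est.layer} in $D_s$, and \eqref{est.outside},
\[
\int_{\mathcal A_R\cap\Omega_t}U_\e^2\le\frac{Ct}{R^2}\Big(\frac{\delta(y)}R\Big)^{2\alpha}.
\]
The set has measure at most $CtR^2$. Hence the integral of $U_\e$ over it is at most $Ct(\delta(y)/R)^\alpha$. Summing over dyadic $R\ge\delta(y)/3$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.max} (i)]
Let $P_\e(x,\cdot)$ be the traction of $(G_\e,\Pi_\e)(\cdot,x)$ on $\pO$. It belongs to $L^2(\pO)$, by Theorem \ref{thm.main} (i) applied to the correction term in $G_\e$. Green's formula gives
\[
u_\e(x)=-\int_{\pO}P_\e(x,z)^tf(z)\,d\sigma(z)
\]
for $f\in H^1(\pO)$ with zero flux. By density it holds for all data in Theorem \ref{thm.main} (iii). By \eqref{eq.traction} and Lemma \ref{lem.L1}, $\norm{P_\e(x,\cdot)}_{L^1(\pO)}\le C$. This proves the case $q=\infty$.

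For $2<q<\infty$, apply the Marcinkiewicz theorem to the sublinear operator that sends $f$ to $(u_\e)^*$, where $u_\e$ has the data $f-(\fint_{\pO}f\cdot n)n$.
\end{proof}

\section{Asymptotic Expansions of $G_\e$, $\nabla_xG_\e$ and $\Pi_\e$}

In the setting of Lemma \ref{lem.twoscale}, suppose that $w=0$ on $\pO$. Pairing with $(G_\e,\Pi_\e)(\cdot,x)$ and using \eqref{est.H}, we obtain
\begin{equation}\label{est.rep}
|w(x)|\le C\int_\Omega U_\e(z,x)\,\omega(z)m(z)\,dz\qquad\text{for }x\in\Omega\setminus S .
\end{equation}
We also note that, for $0<\beta<1$,
\begin{equation}\label{est.sum}
\sum_{t\text{ dyadic}}t^\beta\min\{1,\e/t\}\le C_\beta\e^\beta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.max} (ii)]
Take $S=\pO$, and normalize $[u_0]_{C^{0,\beta}}=1$. Interior estimates give $m\le C\delta^{\beta-1}$. Decompose $\Omega$ into the layers $\{t/2\le\delta<t\}$. By \eqref{est.rep}, Lemma \ref{lem.L1} and \eqref{est.sum}, $|w|\le C\e^\beta$. Since $\Xi=0$ where $\delta\le\e$, we also have $|\e\chi^\e\Xi|\le C\e^\beta$.
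\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.green} (ii)]
Fix $y$. Apply Lemma \ref{lem.twoscale} to the two Green's functions with pole $y$, taking $S=\pO\cup\{y\}$ and $\ell=\ell_y$. The bounds \eqref{est.G} for $G_0$ and $G_\e$ give
\begin{equation}\label{est.m}
m(z)\le C|z-y|^{-1-\alpha}\ell_y(z)^{\alpha-1},\qquad U_\e(z,x)\le C|z-x|^{-1-\alpha}\ell_x(z)^{\alpha-1}.
\end{equation}
Lemma \ref{lem.L1} for $G_0$ and Fubini's theorem give $\int_{\{\ell_y<t\}}m\le Ct$.

Step 1: Proof of \eqref{est.G0}. Let $r=|x-y|$, and consider the layer $\{t/2\le\ell_y<t\}$.

Where $|z-y|\ge r/2$, we have $m\le Cr^{-1-\alpha}t^{\alpha-1}$ and $\ell_x(z)\le3\ell_y(z)$. By Lemma \ref{lem.L1}, the integral of $U_\e(\cdot,x)$ over this part of the layer is at most $Ct$.

Where $|z-y|<r/2$, we have $|z-x|\ge r/2$ and $\ell_x(z)\ge\ell_y(z)$. So $U_\e(z,x)\le Cr^{-1-\alpha}t^{\alpha-1}$, while the integral of $m$ is at most $Ct$.

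The layer therefore contributes at most $Cr^{-1-\alpha}t^\alpha\min\{1,\e/t\}$ to \eqref{est.rep}. By \eqref{est.sum},
\begin{equation}\label{est.w}
|w(x)|\le C\e^\alpha r^{-1-\alpha}.
\end{equation}
The term $\e\chi^\e\Xi$ vanishes where $\ell_y\le\e$, and elsewhere obeys the same bound by \eqref{est.m}. This proves \eqref{est.G0}.

Step 2: Proof of \eqref{est.G1}. Since $\alpha\le\frac12$, we have $\omega\le\omega^{1/2}\le(\e/\ell_y)^\alpha$. Theorem \ref{thm.quoted} (a), together with \eqref{est.H}, \eqref{est.m} and \eqref{est.w}, gives
\begin{equation}\label{est.ball}
|\nabla w(x)|+\omega(x)m(x)+\osc_{B(x,\ell_y(x)/16)}\varpi\le\frac{C\e^\alpha}{\ell_y(x)\,|x-y|^{1+\alpha}} .
\end{equation}
The punctured domain $\Omega\setminus\{y\}$ is a John domain with center $x_y$, and its John constant is independent of $y$. So $x$ is joined to $x_y$ by a chain of overlapping balls $B(z_j,\ell_y(z_j)/16)$, boundedly many of each dyadic size, with
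\[
\ell_y(z_j)\ge c\big(\ell_y(x)+|z_j-x|\big).
\]
In particular $|z_j-y|\ge c|z_j-x|$, and hence $|z_j-y|\ge c|x-y|$. Summing \eqref{est.ball} along the chain, as for the pressure in \cite{GZ}, we get
\[
|\varpi(x)-\varpi(x_y)|\le\frac{C\e^\alpha}{\ell_y(x)\,|x-y|^{1+\alpha}} .
\]
Finally, $\ell_y(x)=\theta_xr$. Thus \eqref{est.expand} yields \eqref{est.G1} with $b=\varpi(x_y)$.
\end{proof}

\end{document}
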